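\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\st}{st}

\title{\bfseries Sharp vertex number asymptotics for\\ random polygons and random convex chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
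\maketitle

\begin{abstract}
Let $P$ be a convex polygon of unit area with $r$ vertices, and let $\Delta_1,\dots,\Delta_r$ be the areas of the triangles spanned by three consecutive vertices. We show that the number of vertices of the convex hull $P_n$ of $n$ independent uniform points in $P$ satisfies $\EE z^{f_0(P_n)}\sim\prod_{i}(n\Delta_i)^{\alpha-1}/\Gamma(\alpha)$, where $\alpha(\alpha+1)=2z$. This formula and a refinement for growing $z$ lead to a large deviation principle and to an asymptotic equivalent of $\PP(f_0(P_n)=k)$ whenever $r\le k=o(n)$. For the random convex chain in a triangle we obtain equivalents of all point probabilities. For $k$ proportional to $n$ and an arbitrary convex container, we determine the exponential order of the probability and prove the limit shape conjectured by Marckert and Morin.

\smallskip\noindent
\textbf{MSC 2020.} Primary: 52A22, 60D05; Secondary: 05A16, 60F10.
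\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $K\subset\RR^2$ be a convex body of unit area, let $K_n$ be the convex hull of $n$ independent uniform points in $K$, and let $f_0(K_n)$ be its number of vertices. Suppose first that the container is a polygon $P$ with $r$ vertices, and write $\Delta_1,\dots,\Delta_r$ for the areas of the triangles spanned by three consecutive vertices. R\'enyi and Sulanke \cite{RS} proved that
\[
\EE f_0(P_n)=\frac23\sum_{i=1}^r\big(\log(n\Delta_i)+\gamma_{\rm E}\big)+o(1),
\]
with Euler's constant $\gamma_{\rm E}$. The central limit theorem is due to Groeneboom \cite{Gr}. Gusakova, Reitzner and Th\"ale \cite{GRT} expanded the variance up to its constant term and obtained the optimal Berry--Esseen bound, which was recently extended to all convex bodies \cite{Th}. For the triangle and the square, Buchta \cite{Bu09} gave exact formulas for the distribution.

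At the upper end of the distribution, B\'ar\'any \cite{Ba} showed that
\begin{equation}\label{eq:barany}
n^2\,\PP(f_0(K_n)=n)^{1/n}\to\frac{e^2}{4}\max_{C\subseteq K}\Omega(C)^3,
\end{equation}
where $\Omega(C)$ is the affine perimeter of the convex set $C$. Morin \cite{Mo} refined this for polygons. Much less is known between the Gaussian window and $k=n$. In particular, we are not aware of a large deviation principle for $f_0(P_n)$ in any polygon.

More has been proved for a single corner. Let $T_n$ be the convex hull of two vertices of a triangle and $n$ independent uniform points in it. This is the \emph{random convex chain}, and we put
\[
p_k^{(n)}:=\PP(f_0(T_n)=k+2),\qquad G_n(z):=\sum_k p_k^{(n)}z^k .
\]
Buchta \cite{Bu06} computed $p_k^{(n)}$ as a sum over compositions, and Gusakova and Th\"ale \cite{GT} showed that $G_n$ has only real zeros. Besau and Th\"ale \cite{BT}, and independently Gusakova and Muranova \cite{GM}, identified $\sum_nG_n(z)u^n$ as a hypergeometric function. In \cite{BT} this is used to prove that $f_0(T_n)/\log n$ satisfies a large deviation principle with speed $\log n$ and rate function
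\begin{equation}\label{eq:I}
I(x)=x\log\frac x2+x\arsinh(2x)-x-\frac12\sqrt{1+4x^2}+\frac32\quad(x\ge0),\qquad I(x)=\infty\quad(x<0).
\end{equation}
The same paper gives equivalents of $p^{(n)}_k$ for fixed $k$, for fixed $n-k$, and for $k=\lfloor c\log n\rfloor$ with $c<3/4$; see also Remark \ref{rem:BT}. For $k$ proportional to $n$, Marckert and Morin \cite{MM} found $p_k^{(n)}$ up to a factor $e^{o(n)}$, together with the limit shape of the chain. They conjectured that in a general container the corresponding questions are governed by the maximizer of $\Omega(C)^3|C|^{(n-k)/k}$, where $|C|$ is the area.

\subsection{Overview of main results}

Our main result, Theorem \ref{thm:main}, carries the analysis of \cite{BT} over from one corner to the whole random polygon. For every convex polygon $P$ of unit area,
\begin{equation}\label{eq:intro}
\EE z^{f_0(P_n)}=\prod_{i=1}^r\frac{(n\Delta_i)^{\alpha-1}}{\Gamma(\alpha)}\,\big(1+O(1/n)\big),\qquad \alpha:=\frac{\sqrt{8z+1}-1}{2},
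\end{equation}
locally uniformly in $\re\alpha>0$. The theorem also covers a neighbourhood of $z=0$, and values of $\alpha$ up to a small multiple of $n$. Our probabilistic results are the following.
\begin{itemize}
\item[(i)] The variables $f_0(P_n)/\log n$ satisfy a large deviation principle with rate function $rI(x/r)$, and every cumulant of $f_0(P_n)$ is determined up to $O(1/n)$, see Corollary \ref{cor:LDP}.
\item[(ii)] Theorem \ref{thm:local} gives an asymptotic equivalent of $\PP(f_0(P_n)=k)$ whenever $r\le k=o(n)$. Within this range, \eqref{eq:intro} predicts the correct equivalent if and only if $k=o(\sqrt n\log n)$, see Corollary \ref{cor:local}.
\item[(iii)] For the chain, Theorem \ref{thm:chain} gives one explicit equivalent of $p_k^{(n)}$ that holds uniformly in $2\le k\le n-1$. The two remaining values $p_1^{(n)}=\frac2{n+1}$ and $p_n^{(n)}=\frac{2^n}{n!(n+1)!}$ are known exactly.
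\item[(iv)] For every convex body $K$ and $k/n\to x\in(0,1]$, Theorem \ref{thm:linear} determines $\PP(f_0(K_n)=k)$ up to a factor $e^{o(n)}$. It also establishes the limit shape conjectured in \cite{MM}.
\end{itemize}
One case is left incomplete: for polygons and $k$ of order $n$ we obtain only the exponential order in (iv), and not an equivalent.

Cutting the hull into chains by supporting lines parallel to the sides of $P$ is a classical device, used for instance in \cite{GRT,Mo}. The new point is that the dependence between the chains can be resolved exactly. It leads to a cyclic series, which we convert into a Hankel integral. The return from the Poisson model to $n$ points follows the idea of analytic depoissonization \cite{JS}.

\medskip
Section \ref{sec:GF} contains the asymptotic analysis of the generating functions, and Section \ref{sec:app} contains the probabilistic results.

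\section{Generating functions and their asymptotics}\label{sec:GF}

\subsection{Set-up and an exact formula}

Positive constants $c,C$ may change from line to line. They depend only on $P$, and on a compact set of parameters where one is specified. Indices $i$ are read modulo $r$, and $n$ is large. For $z\in\CC$ let $\alpha=\alpha(z)$ be as in \eqref{eq:intro}, with a square root of non-negative real part. Then $\alpha(\alpha+1)=2z$, and we put
\[
\beta:=\re\alpha\ge-\tfrac12,\qquad a:=1+|\alpha|,\qquad
\omega(\alpha):=z\frac{\mathrm d\alpha}{\mathrm dz}=\frac{\alpha(\alpha+1)}{2\alpha+1},
\]
\[
b_m:=\frac1{m!}\prod_{j=0}^{m-1}\big(2z-j(j+1)\big)=\binom\alpha m\frac{\Gamma(\alpha+1+m)}{\Gamma(\alpha+1)} .
\]
By \cite[Theorem 1]{GT}, the sequence $g_n:=\frac{n(n+1)}2G_n(z)$ satisfies $g_0=0$, $g_1=z$ and
\begin{equation}\label{eq:rec}
g_{n+1}-2g_n+g_{n-1}=zG_n(z),\qquad n\ge1 .
\end{equation}
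The central second difference of $n\mapsto n(n+1)\binom nm$ is $(m+1)\big[(m+2)\binom nm+m\binom n{m-1}\big]$. Hence \eqref{eq:rec} is solved by $2zG_n(z)=\sum_m\binom nm b_{m+1}/m!$, compare \cite{GM}. Equivalently,
\begin{equation}\label{eq:poisson}
2z\,e^{-t}\sum_{n\ge0}G_n(z)\frac{t^n}{n!}=\sum_{m\ge1}\frac{b_m\,t^{m-1}}{\Gamma(m)^2}.
\end{equation}

Let $\mathcal C_k(K)\subset K^k$ be the set of $k$-tuples in convex position. Choosing which of the $n$ points are vertices, we get
\begin{equation}\label{eq:basic}
\PP(f_0(K_n)=k)=\binom nk\int_{\mathcal C_k(K)}|\conv\mathbf x|^{n-k}\dint\mathbf x .
\end{equation}
For $Q_n(z):=\EE z^{f_0(P_n)}$ this gives
\begin{equation}\label{eq:B}
B(\lambda):=\sum_{n\ge1}Q_n(z)\frac{\lambda^n}{n!}=\sum_{k\ge1}\frac{(z\lambda)^k}{k!}\int_{\mathcal C_k(P)}e^{\lambda|\conv\mathbf x|}\dint\mathbf x,\qquad\lambda\in\CC .
\end{equation}

Label the vertices $v_i$ of $P$ counterclockwise and put $e_i:=v_{i+1}-v_i$, so that $2\Delta_i=\det(e_{i-1},e_i)$. A configuration $\mathbf x$ determines the numbers $h_i:=\min_j\det(e_i,x_j-v_i)\ge0$ and the circumscribed polygon
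\[
P(h):=\{x:\det(e_i,x-v_i)\ge h_i\text{ for all }i\}.
\]
Fix a small $\delta>0$. For $h\in[0,\delta]^r$ the polygon $P(h)$ has edge vectors $c_ie_i$, where $c_i=1+O(|h|)\in[\frac12,2]$. Its area is $A(h)=1-\sum_ih_i+O(|h|^2)\le1-\frac12\sum_ih_i$. Let $B_\delta(\lambda)$ be the contribution to \eqref{eq:B} of the configurations with $h\in[0,\delta]^r$.

\begin{lemma}[Exact formula]\label{lem:exact}
With $t_i:=\lambda\Delta_ic_{i-1}c_i$ we have
\[
B_\delta(\lambda)=\int_{[0,\delta]^r}e^{\lambda A(h)}\,\Psi(t)\prod_{i=1}^r\frac{\mathrm dh_i}{2\Delta_ic_i},\qquad
\Psi(t):=\sum_{m_1,\dots,m_r\ge0}\ \prod_{i=1}^r\frac{b_{m_i}t_i^{m_i}}{\Gamma(m_i+m_{i+1})}.
\]
\end{lemma}

\begin{proof}
For fixed $z$ we have $|b_m|\le C_z^m\,m!$, and $1/\Gamma(m+m')\le(m+m')/(m!\,m'!)$. So $\Psi$ is entire, and the series below converge absolutely.

Almost every configuration has exactly one point on each side of $P(h)$. Let $S$ be the set of those corners of $P(h)$ which are such contact points. It contains no two neighbouring corners. For $i\notin S$, the two contact points next to the $i$-th corner are obtained from this corner by adding $-\xi_ie_{i-1}$ and $\eta_ie_i$. For $i\in S$ put $\xi_i=\eta_i=0$. Then $\eta_i+\xi_{i+1}=c_i$. A contact point inside the $i$-th side has area element $\mathrm dh_i\,\mathrm d\eta_i$, and one at the $i$-th corner has area element $\mathrm dh_{i-1}\mathrm dh_i/(2\Delta_i)$. Each of the $r-|S|$ contact points carries the weight $z\lambda$.

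The other points form convex chains in the corner triangles, which have areas $\Delta_i\xi_i\eta_i$. By affine invariance and the argument that gave \eqref{eq:B}, summing over the chains in the $i$-th triangle multiplies $e^{\lambda A(h)}$ by $e^{-t}\sum_nG_n(z)t^n/n!$ with $t=\lambda\Delta_i\xi_i\eta_i$. Extract the factor $\prod_i(2\Delta_i)^{-1}$. A corner $i\in S$ then has weight $1=b_0$, and we give it the index $m_i=0$. By \eqref{eq:poisson}, a corner $i\notin S$ has weight
\[
\sum_{m_i\ge1}b_{m_i}(\lambda\Delta_i)^{m_i}\frac{\xi_i^{m_i-1}}{\Gamma(m_i)}\frac{\eta_i^{m_i-1}}{\Gamma(m_i)} .
\]
If $m_i,m_{i+1}\ge1$, integration along the $i$-th side gives $c_i^{m_i+m_{i+1}-1}/\Gamma(m_i+m_{i+1})$. If exactly one of the two indices is $0$, there is no integration and the same factor is already present. If both are $0$, this factor vanishes, as it should.
\end{proof}

By \eqref{eq:barany}, the measure of $\mathcal C_k(P)$ is at most $(C/k^2)^k$. The configurations with hull area at most $A_0$ therefore contribute at most $\exp(A_0(\re\lambda)_++C|z\lambda|^{1/3})$ to $|B(\lambda)|$. If $h\notin[0,\delta]^r$, the hull has area at most $1-c$. Apply Cauchy's formula on $|\lambda|=n$ and use $|z|\le a^2$. For $a\le\eps_0n$ with $\eps_0$ small, we obtain
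\begin{equation}\label{eq:arc}
Q_n(z)=\frac{n!}{2\pi\ii}\int_{|\lambda|=n,\ |\arg\lambda|\le\pi/8}B_\delta(\lambda)\frac{\mathrm d\lambda}{\lambda^{n+1}}+O(e^{-cn}).
\end{equation}

\subsection{A Hankel integral for the cyclic series}

Let $\mathcal H_R$ be the contour formed by the arc $|p|=R$, $|\arg p|\le9\pi/16$, and the two rays that join its endpoints radially to infinity. Hankel's formula states that $\frac1{2\pi\ii}\int_{\mathcal H_R}e^pp^{-s}\dint p=1/\Gamma(s)$ for all $s\in\CC$. Put
\[
\tilde b_j:=\binom\alpha j\frac{\Gamma(2\alpha-j+1)}{\Gamma(\alpha+1)} .
\]

\begin{lemma}[Expansion of the cyclic series]\label{lem:Psi}
Let $a\le n$, $|\arg t_i|\le\pi/8$ and $cn\le|t_i|\le Cn$. Then $|\Psi(t)|\le e^{Ca}(n/a)^{r\beta_+}$. Suppose in addition that either
\begin{itemize}
\item[(A)] $J=\gamma$ is an integer with $1\le J\le\beta$, or
\item[(B)] $J=1$, $\gamma\in(0,1]$, and $\alpha$ lies in a compact set on which $\gamma<1+2\beta$.
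\end{itemize}
Then
\begin{equation}\label{eq:Psiexp}
\Psi(t)=\sum_{0\le j_1,\dots,j_r<J}\ \prod_{i=1}^r\frac{\tilde b_{j_i}t_i^{\alpha-j_i}}{\Gamma(2\alpha-j_i-j_{i+1})}+O\big(e^{Ca}(n/a)^{r\beta-\gamma}\big),
\end{equation}
and each summand is $O(e^{Ca}(n/a)^{r\beta})$.
\end{lemma}

\begin{proof}
For $w$ on the Riemann surface of the logarithm with $|\arg w|\le5\pi/4$, define the analytic function
\[
\Phi(w):=\frac1{\Gamma(1+\alpha)}\int e^{-s}s^\alpha(1+ws)^\alpha\dint s,
\]
where the integral runs along the ray $\arg s=-\frac3{10}\arg w$. On this ray $|e^{-s}|\le e^{-|s|/3}$ and $|\arg(ws)|\le7\pi/8$. Stirling's formula gives $|1/\Gamma(1+\alpha)|\le e^{Ca}a^{-\beta}$. Together with $1+|ws|\le(1+a|w|)(1+|s|/a)$ this yields
\begin{equation}\label{eq:Phicrude}
|\Phi(w)|\le e^{Ca}(1+a|w|)^{\beta_+}.
\end{equation}
We also need that, for $|\arg x|\le7\pi/8$, any integer $J\ge1$ and $\gamma\in[J-1,J]$,
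\begin{equation}\label{eq:taylor}
\Big|(1+x)^\alpha-\sum_{j<J}\binom\alpha jx^j\Big|\le e^{C(a+J)}|x|^\gamma(1+|x|)^{(\beta-\gamma)_+}.
\end{equation}
For $|x|\le\frac12$ this follows from Cauchy's estimate on the circle of radius $\frac34$. For $|x|>\frac12$ we bound each term separately, using $c|x|\le|1+x|\le3|x|$.

\medskip\noindent
\emph{Integral representation.} We claim that for every $R>0$,
\begin{equation}\label{eq:hankel}
\Psi(t)=\frac1{(2\pi\ii)^r}\int_{(\mathcal H_R)^r}\ \prod_{i=1}^re^{p_i}\,\Phi\Big(\frac{t_i}{p_{i-1}p_i}\Big)\dint p .
\end{equation}
By \eqref{eq:Phicrude} and Cauchy's theorem, the integral converges and does not depend on $R$. Keep $z$ and $t$ fixed, let $J\to\infty$, and take $R=J$. By \eqref{eq:taylor} with $x=ws$ and $\gamma=J$,
\[
\Phi(w)=\sum_{m<J}b_mw^m+O(C_z^J\,J!\,|w|^J).
\]
On the contour $w=O(J^{-2})$, so the partial sums are bounded and the remainder is $(O(1)/J)^J$. Since $\int_{\mathcal H_J}|e^p||\mathrm dp|\le e^{CJ}$, the remainders contribute $o(1)$. By Hankel's formula, the product of the partial sums integrates to the part of the series $\Psi(t)$ with all $m_i<J$. This proves \eqref{eq:hankel}.

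\medskip\noindent
\emph{Large arguments.} Now take $R=a$. For $w=t_i/(p_{i-1}p_i)$ put $y:=1/(a|w|)$ and $\Pi:=|p_{i-1}p_i|/a^2\ge1$, so that $y\asymp\Pi a/n$. Note that
\begin{equation}\label{eq:Hint}
\int_{\mathcal H_a}|e^p|\,|p/a|^{Ca}\,|\mathrm dp|\le e^{C'a}.
\end{equation}
The first assertion follows from \eqref{eq:Phicrude}, \eqref{eq:hankel} and \eqref{eq:Hint}.

For the second, write $(1+ws)^\alpha=(ws)^\alpha(1+x)^\alpha$ with $x=1/(ws)$ and apply \eqref{eq:taylor}. We obtain $\Phi(w)=\sum_{j<J}\tilde b_jw^{\alpha-j}+E(w)$, where $|\tilde b_jw^{\alpha-j}|\le e^{Ca}y^{j-\beta}$ and
\[
|E(w)|\le e^{Ca}a^{-\beta}|w|^{\beta-\gamma}\int_0^\infty e^{-s/3}s^{2\beta-\gamma}\Big(1+\frac1{|w|s}\Big)^{(\beta-\gamma)_+}\dint s\le e^{Ca}y^{\gamma-\beta}(1+y)^a .
\]
In the last step we use $s+1/|w|\le a(1+y)(1+s/a)$ if $\gamma\le\beta$. If $\gamma>\beta$, we are in case (B) and the integral is bounded. Thus each term of the sum is at most $(n/a)^\beta(C\Pi)^{Ca}$ in modulus, and $|E(w)|\le(n/a)^{\beta-\gamma}(C\Pi)^{Ca}$. Insert the expansion into \eqref{eq:hankel}. Products that contain a factor $E$ are bounded by means of \eqref{eq:Hint}. The others satisfy the stated bound for the same reason, and Hankel's formula evaluates them.
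\end{proof}

\subsection{Asymptotic estimates for polygons}

Put $M_n(\alpha):=\prod_{i=1}^r(n\Delta_i)^{\alpha-1}/\Gamma(\alpha)$. For large $\alpha$ a correction of Cram\'er type is needed, which we now define. Let $f(u):=\int_0^u\log(1-s)\dint s$. For $u\in\CC^r$ with all $|u_i|\le\frac12$ and for $|\eps|\le\frac1{4r}$, consider the analytic function
\[
V(u,\eps):=\sum_{i=1}^r\Big[f(u_i)-2f\Big(\frac{u_i}2\Big)+2f\Big(\frac{u_i+u_{i+1}}2\Big)\Big]+\frac1\eps f\Big(\eps\Big(r-\sum_{i=1}^ru_i\Big)\Big).
\]
By the implicit function theorem, the system $y_i=(2\eps/\Delta_i)\exp(\partial_{u_i}V(y,\eps))$ has a unique analytic solution $y=y(\eps)$ near $\eps=0$ with $y(0)=0$. We set
\[
\varphi_P(\eps):=\sum_{i=1}^ry_i+V(y,\eps)-y\cdot\nabla_uV(y,\eps).
\]
This function is analytic near $0$ and real on the real axis. Since $y_i=2\eps/\Delta_i+O(\eps^2)$,
\begin{equation}\label{eq:kappa}
\varphi_P(\eps)=\kappa_P\,\eps+O(\eps^2),\qquad\kappa_P:=\sum_{i=1}^r\frac2{\Delta_i}-\frac{r^2}2>0 .
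\end{equation}
Indeed, almost no point of $P$ lies in more than three of the triangles defining the $\Delta_i$. So $\sum_i\Delta_i\le3$, and $\sum_i1/\Delta_i\ge r^2/3$.

\begin{theorem}[Asymptotics for the generating function of a random polygon]\label{thm:main}
For every convex polygon $P$ of unit area there is $\eps_0>0$ such that the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] Let $\gamma\in(0,1]$. Locally uniformly in the set of $z$ with $\gamma<1+2\beta$,
\[
Q_n(z)=\Big(\frac1{\Gamma(\alpha)^r}+O(n^{-\gamma})\Big)\prod_{i=1}^r(n\Delta_i)^{\alpha-1}.
\]
\item[(b)] Uniformly for $|\alpha|\ge2$, $a\le\eps_0n$ and $\theta:=\arg\alpha\in[-\frac\pi4,\frac\pi4]$,
\[
Q_n(z)=M_n(\alpha)\,e^{\alpha\varphi_P(\alpha/n)}\Big(1+O\big(\sqrt{a/n}\;e^{C\theta^2a^2/n}\big)\Big).
\]
\item[(c)] For all $z$ with $a\le\eps_0n$ we have $|Q_n(z)|\le e^{Ca}n^{-r}(n/a)^{r\beta_+}$.
\end{itemize}
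\end{theorem}

\begin{proof}
On the arc in \eqref{eq:arc} we have $|e^{\lambda A(h)}|\le e^{\re\lambda-cn\sum_ih_i}$. Hence
\begin{equation}\label{eq:abs}
n!\int_{\rm arc}\int_{[0,\delta]^r}|e^{\lambda A(h)}|\dint h\,\frac{|\mathrm d\lambda|}{n^{n+1}}=O(n^{-r}).
\end{equation}
Together with Lemma \ref{lem:exact} and the first bound of Lemma \ref{lem:Psi}, this proves (c).

Next insert \eqref{eq:Psiexp}. Its error term is handled by \eqref{eq:abs}. The summand with index $j=(j_1,\dots,j_r)$ is a multiple of $\lambda^{s_j}$, where $s_j:=r\alpha-|j|$ and $|j|:=\sum_ij_i$. For these summands we extend the arc to $\mathcal H_n$. On the added part $|e^{\lambda A(h)}|\le e^{n\cos(\pi/8)}$ and $|\lambda/n|^{\re s_j-n-1}\le|\lambda/n|^{-2}$, so the total cost is $O(e^{Ca-cn}(n/a)^{r\beta})$. Since $\gamma\le a\le\eps_0n$, we have $e^{-cn}\le n^{-r}(a/n)^\gamma$ if $\eps_0$ is small. Hankel's formula now gives
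\begin{equation}\label{eq:sumR}
Q_n(z)=\sum_{0\le j_1,\dots,j_r<J}R_j+O\big(e^{Ca}n^{-r}(n/a)^{r\beta-\gamma}\big),
\end{equation}
\[
R_j:=\frac{n!}{\Gamma(n-s_j+1)}\prod_{i=1}^r\frac{\tilde b_{j_i}\Delta_i^{\alpha-j_i-1}}{2\Gamma(2\alpha-j_i-j_{i+1})}\int_{[0,\delta]^r}A(h)^{n-s_j}\prod_{i=1}^rc_i^{2\alpha-j_i-j_{i+1}-1}\dint h .
\]
The integrand is $\exp(-n\sum_ih_i+O(n|h|^2+a|h|))$. As $\delta$ and $\eps_0$ are small, the integral equals $n^{-r}(1+O(a/n))$. Moreover,
\[
\frac{n!}{\Gamma(n-s_j+1)}=n^{s_j}\exp\big(nf(s_j/n)+O(a/n)\big),\qquad\frac{\tilde b_0}{2\Gamma(2\alpha)}=\frac1{\Gamma(\alpha)} .
\]
In case (B) only $R_0=M_n(\alpha)(1+O(1/n))$ is present, and (a) follows.

\medskip\noindent
\emph{Proof of (b).} Take $J=\gamma=\lceil\eta a\rceil$, where $\eta\in(0,\frac15]$ is chosen below and $\eps_0$ is chosen after $\eta$. This is case (A). Stirling's formula gives $|M_n(\alpha)e^{\alpha\varphi_P(\alpha/n)}|\ge e^{-Ca}n^{-r}(n/a)^{r\beta}$. The error term in \eqref{eq:sumR} therefore has relative size at most $(e^{C/\eta}a/n)^J=O(a/n)$.

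The quotients $\tilde b_l/\tilde b_0$ and $\Gamma(2\alpha)/\Gamma(2\alpha-l)$ are built from falling factorials, for which
\[
x(x-1)\cdots(x-l+1)=x^l\exp\big(xf(l/x)+O(l/|x|)\big),\qquad l\le|x|/2 .
\]
With $\eps:=\alpha/n$ we obtain
\[
R_j=M_n(\alpha)\prod_{i=1}^r\frac{(2\alpha\eps/\Delta_i)^{j_i}}{j_i!}\,\exp\Big(\alpha V(j/\alpha,\eps)+O\Big(\frac{|j|}a+\frac an\Big)\Big).
\]
Expand $V(\cdot,\eps)$ to first order at $y=y(\eps)$ and use the equations that define $y$. This gives
\[
R_j=M_n(\alpha)e^{\alpha\varphi_P(\eps)}\,\pi_j\,e^{E_j},\qquad
\pi_j:=\prod_{i=1}^re^{-\alpha y_i}\frac{(\alpha y_i)^{j_i}}{j_i!},\qquad
|E_j|\le C\Big(\frac{\|j-\alpha y\|^2+|j|}a+\frac an\Big),
\]
with $C$ independent of $\eta$. The $\pi_j$ sum to $1$ over all $j\in\mathbb Z_{\ge0}^r$.

Let $X_1,\dots,X_r$ be independent Poisson variables with means $\mu_i:=|\alpha y_i|=O(a^2/n)$, and put $\Theta:=\theta^2a^2/n$. The function $y_i(\eps)/\eps$ is analytic and positive on the real axis, so $\arg(\alpha y_i)=O(|\theta|)$. Consequently
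\[
|\pi_j|\le e^{C\Theta}\,\PP(X=j),\qquad|E_j|\le C\Big(\frac{\|j-\mu\|^2+|j|}a+\frac an(1+\Theta)\Big).
\]
Let $\mathcal E$ be the event that all $X_i<J$. Markov's inequality gives $\PP(\mathcal E^c)=O(a/n)$. The first four Poisson moments give $\EE[|E_X|^2;\mathcal E]=O(\frac an(1+\Theta)^2)$. For small $\eps_0$ we have $\mu_i\le\eta a$, hence $|X_i-\mu_i|\le\eta a$ on $\mathcal E$. By Bernstein's inequality, $\PP(|X_i-\mu_i|\ge t)\le2e^{-t^2/(4\eta a)}$ for $0\le t\le\eta a$. We can thus fix $\eta$ so small that $\EE[e^{2|E_X|};\mathcal E]=O(e^{C\Theta})$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_{0\le j_1,\dots,j_r<J}\pi_je^{E_j}-1\Big|\le e^{C\Theta}\Big(\PP(\mathcal E^c)+\EE\big[|E_X|e^{|E_X|};\mathcal E\big]\Big)=O\big(\sqrt{a/n}\,e^{C'\Theta}\big).\qedhere
\]
\end{proof}

\subsection{A uniform estimate for the chain}

For a single chain we can treat all $z>0$ at once. We use the Liouville--Green method for recurrences, for which we refer to \cite{Ge}; the error analysis we need is given in full. Put $\nu:=\alpha+\frac12$, $N:=n+\frac12$ and
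\[
w(x):=\frac{x}{(4x^2+\nu^2)^{1/4}}\exp\Big(2x\arsinh\frac\nu{2x}+\nu\arsinh\frac{2x}\nu\Big),\qquad
D(\alpha):=\frac{\Gamma(\nu)\,(\nu/e)^\nu}{\sqrt{2\pi}\,\Gamma(\alpha)\Gamma(\alpha+2)} .
\]

\begin{proposition}[Asymptotics for the generating function of the chain]\label{prop:chain}
Let $\mathcal G_n(z):=D(\alpha)w(N)/N^2$. Then $G_n(z)=\mathcal G_n(z)\big(1+O(\frac{\log n}n)\big)$ uniformly in $z>0$.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. For $x\ge\frac12$ let
\[
\xi:=2\arsinh\frac\nu{2x},\qquad y:=\tanh\frac\xi2=\frac\nu{\sqrt{4x^2+\nu^2}}\ge\frac cx,\qquad q:=\log\frac x{(4x^2+\nu^2)^{1/4}} .
\]
Then $(\log w)'=\xi+q'$, $\xi'=-2y/x$, $q'=(1+y^2)/(2x)$ and $y'=-y(1-y^2)/x$. In particular $\xi''=O(y/x^2)$ and $q^{(j)}=O(x^{-j})$. For $x\ge\frac32$, Taylor's formula yields
\[
\log\frac{w(x\pm1)}{w(x)}=\pm(\xi+q')+\frac{\xi'+q''}2+O(y/x^2).
\]
Since $y\cosh\xi\le\sinh\xi$, it follows that
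\[
\frac{w(x+1)+w(x-1)}{w(x)}=2\cosh\xi+\big[\xi'\cosh\xi+2q'\sinh\xi\big]+(q''+q'^2)\cosh\xi+O\Big(\frac{\sinh\xi}{x^2}\Big).
\]
The bracket vanishes and $2\cosh\xi=2+\nu^2/x^2$. Also $(q''+q'^2)\cosh\xi=-1/(4x^2)+O(x^{-2}\sinh\xi)$ and $\nu^2/x^2\le2\sinh\xi$. At $x=N$ we have $2z/(n(n+1))=(\nu^2-\frac14)/(x^2-\frac14)$. Thus $w_n:=w(N)$ satisfies
\[
w_{n+1}-2w_n+w_{n-1}=\Big(\frac{2z}{n(n+1)}+d_n\Big)w_n,\qquad d_n=O\big(n^{-2}\sinh\xi(N)\big).
\]
Comparing with \eqref{eq:rec}, we find for $u_n:=g_n/w_n$ that
\begin{equation}\label{eq:wronski}
w_nw_{n+1}(u_{n+1}-u_n)=w_0w_1u_1-\sum_{j=1}^nd_jw_j^2u_j .
\end{equation}

From $\nu\ge\frac12$ we get $(\log w)'\ge1/x-C/x^3$, so $w_j/(j+1)\le Cw_n/(n+1)$ for $j\le n$. From $w_{j+1}/w_j\ge e^{\xi(j+3/2)}$ we get $|d_j|w_j\le Cj^{-2}(w_{j+1}-w_j)$. Summation by parts now gives
\[
\sum_{j=1}^n|d_j|w_j^2\le\frac{Cw_n}n\sum_{j=1}^n\frac{w_{j+1}-w_j}j\le Cw_nw_{n+1}\frac{\log(n+1)}{n^2}.
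\]
By \eqref{eq:wronski}, $|u_{n+1}-u_n|\le Cn^{-2}\log(n+1)\max_{j\le n}u_j$. Hence $u_n\le Cu_1$, and $u_n$ converges to a limit $u_\infty$ with $|u_n-u_\infty|\le Cu_1\log(n+1)/n$.

For fixed $z>0$, \cite[Corollaries 2.6 and 2.7]{BT} give
\[
G_n(z)\sim\frac{\Gamma(2\alpha+1)}{\Gamma(\alpha)\Gamma(\alpha+1)\Gamma(\alpha+2)}\,n^{\alpha-1},
\]
while $w_n\sim2^{-1/2}(4e/\nu)^\nu n^{\alpha+1}$. The duplication formula shows that $u_\infty=D(\alpha)/2$. Finally, $u_1=z/w(\frac32)$ and $u_\infty$ are positive and continuous in $z$. Both have order $z$ as $z\to0$ and order $\nu^{-1/2}$ as $z\to\infty$. So $u_1\le Cu_\infty$, which proves the claim.
\end{proof}

\section{Probabilistic applications}\label{sec:app}

\subsection{Cumulants and large deviation principle}

\begin{corollary}[Cumulants and large deviations]\label{cor:LDP}
For every $j\ge1$, the $j$-th cumulant of $f_0(P_n)$ equals
\[
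\frac{\mathrm d^j}{\mathrm dt^j}\Big[\alpha(e^t)\sum_{i=1}^r\log(n\Delta_i)-r\log\Gamma(\alpha(e^t))\Big]_{t=0}+O(1/n).
\]
Moreover, $f_0(P_n)/\log n$ satisfies a large deviation principle on $\RR$ with speed $\log n$ and good rate function $x\mapsto rI(x/r)$, where $I$ is given by \eqref{eq:I}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(a), $\log Q_n(e^t)=\log M_n(\alpha(e^t))+O(1/n)$ in a complex neighbourhood of $t=0$. Cauchy's estimates give the first claim. For every real $t$, the same theorem shows that $\log Q_n(e^t)/\log n\to r(\alpha(e^t)-1)$. The limit is finite and smooth, and $I$ is the Legendre transform of $\alpha(e^t)-1$ by \cite[Theorem 3.8]{BT}. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} completes the proof.
\end{proof}

For $j=1$ this is the formula of R\'enyi and Sulanke. For $j=2$ it gives a variance expansion as in \cite{GRT},
\[
\var f_0(P_n)=\frac{10}{27}\sum_{i=1}^r\big(\log(n\Delta_i)+\gamma_{\rm E}\big)-\frac{2\pi^2r}{27}+O(1/n).
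\]

\subsection{Probability asymptotics for polygons}

Define
\[
\Lambda_n(\alpha):=\sum_{i=1}^r\log\frac{2(n\Delta_i)^{\alpha-1}}{\Gamma(\alpha+2)}+\alpha\varphi_P(\alpha/n),\qquad\text{so that}\qquad z^re^{\Lambda_n(\alpha)}=M_n(\alpha)e^{\alpha\varphi_P(\alpha/n)} .
\]
Let $\eps_1>0$ be small, $0\le\alpha\le\eps_1n$ and $L:=\log\frac n{1+\alpha}$. Stirling's formula and Cauchy's estimate give
\begin{equation}\label{eq:Lambda}
\Lambda_n'(\zeta)=rL+O(1)\quad\text{for }|\zeta-\alpha|\le\tfrac12(1+\alpha),\qquad\Lambda_n''(\alpha)=O\big(1/(1+\alpha)\big).
\end{equation}
For $\alpha\ge0$ we have $\alpha/2\le\omega(\alpha)\le\alpha$ and $\frac12\le\omega'(\alpha)\le1$. Hence $\omega\Lambda_n'$ increases strictly on $[0,\eps_1n]$, from $0$ to a value of order $n$.

\begin{theorem}[Probability asymptotics for sublinear $k$]\label{thm:local}
Let $0\le m=o(n)$ be an integer sequence. Let $\alpha\in[0,\eps_1n]$ be the unique solution of $\omega(\alpha)\Lambda_n'(\alpha)=m$, and put $z=\alpha(\alpha+1)/2$. Then, with the convention $0^0=1$,
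\[
\PP(f_0(P_n)=r+m)\sim\frac{m^me^{-m}}{m!}\,\frac{e^{\Lambda_n(\alpha)}}{z^m\sqrt{\omega'(\alpha)}} .
\]
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $m$ is constant or tends to infinity. Let $m=0$. On the circle $\zeta=e^{\ii\vartheta}/\log n$, Theorem \ref{thm:main}(a) with $\gamma=\frac12$ gives
\[
Q_n(\zeta)\zeta^{-r}=e^{\Lambda_n(0)}\big(\exp(2re^{\ii\vartheta})+o(1)\big).
\]
Averaging over $\vartheta$ proves the claim in this case.

Now let $m\ge1$. Then $m\asymp\alpha L$, so that $\alpha=o(n)$, $L\to\infty$ and $z\ge c/\log n$. Put
\[
\alpha_\vartheta:=\alpha(ze^{\ii\vartheta}),\qquad\ell(\vartheta):=\Lambda_n(\alpha_\vartheta)-\Lambda_n(\alpha),\qquad F(\vartheta):=\frac{Q_n(ze^{\ii\vartheta})}{(ze^{\ii\vartheta})^re^{\Lambda_n(\alpha)}} .
\]
By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\PP(f_0(P_n)=r+m)=\frac{e^{\Lambda_n(\alpha)}}{z^m}\,\frac1{2\pi}\int_{-\pi}^\pi F(\vartheta)e^{-\ii m\vartheta}\dint\vartheta .
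\end{equation}

\emph{The central part.} For small complex $\vartheta$ we have $|\alpha_\vartheta-\alpha|\le C\alpha|\vartheta|$, and so $\ell'(\vartheta)=\ii\omega(\alpha_\vartheta)\Lambda_n'(\alpha_\vartheta)=O(m)$. Together with \eqref{eq:Lambda} this yields
\begin{equation}\label{eq:ell}
\ell(\vartheta)=\ii m\vartheta-\tfrac12m\big(\omega'(\alpha)+o(1)\big)\vartheta^2+O(m|\vartheta|^3).
\end{equation}
Fix $\vartheta_0>0$ so small that $\re\ell(\vartheta)\le-m\vartheta^2/8$ on $[-\vartheta_0,\vartheta_0]$. On this interval,
\begin{equation}\label{eq:F}
F(\vartheta)=e^{\ell(\vartheta)}\big(1+o(1)\,e^{o(m)\vartheta^2}\big).
\end{equation}
For $\alpha\ge3$ this is Theorem \ref{thm:main}(b), since $\arg\alpha_\vartheta=O(|\vartheta|)$ and $\alpha^2/n=o(m)$. For $\alpha\le3$ it is part (a) with $\gamma=\frac12$, since $|1/\Gamma(\alpha_\vartheta)|\asymp z\ge c/\log n$. If $z\le\frac1{16}$, part (a) applies on the whole circle and gives
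\begin{equation}\label{eq:Fsmall}
F(\vartheta)=(1+o(1))\exp\big(rL(\alpha_\vartheta-\alpha)+O(z)\big),\qquad|\vartheta|\le\pi .
\end{equation}

If $m$ is constant, then $z\to0$ and $2rLz\to m$. By \eqref{eq:Fsmall}, $F(\vartheta)\to\exp(m(e^{\ii\vartheta}-1))$ uniformly. The normalized integral in \eqref{eq:cauchy} thus tends to $m^me^{-m}/m!$, while $\omega'(\alpha)\to1$. This settles the case of constant $m$.

\emph{The outer part.} Let $m\to\infty$. From $(\re\sqrt\zeta)^2=(|\zeta|+\re\zeta)/2$ we get
\[
\big(\re\alpha_\vartheta+\tfrac12\big)^2\le\big(\alpha+\tfrac12\big)^2-z(1-\cos\vartheta),\qquad\text{hence}\qquad(\re\alpha_\vartheta)_+\le\alpha-\tfrac12\omega(\alpha)(1-\cos\vartheta).
\]
We use \eqref{eq:Fsmall} if $z\le\frac1{16}$. Otherwise we use Theorem \ref{thm:main}(c), noting that $|\alpha_\vartheta|\asymp\alpha$. In both cases
\[
|F(\vartheta)|\le Ce^{C\alpha-c\alpha L}\le Ce^{-c'm},\qquad\vartheta_0\le|\vartheta|\le\pi .
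\]
By \eqref{eq:ell}, \eqref{eq:F} and dominated convergence, the normalized integral in \eqref{eq:cauchy} is asymptotic to $(2\pi m\omega'(\alpha))^{-1/2}$. Stirling's formula for $m!$ finishes the proof.
\end{proof}

\begin{corollary}[Explicit forms]\label{cor:local}
\leavevmode
\begin{itemize}
\item[(i)] For fixed $m\ge0$,
\[
\PP(f_0(P_n)=r+m)\sim\frac{(2r\log n)^m}{m!}\prod_{i=1}^r\frac2{n\Delta_i}.
\]
\item[(ii)] Let $x:=k/(r\log n)$ stay in a compact subset of $(0,\infty)$, and put $\alpha_x:=x-\frac12+\frac12\sqrt{1+4x^2}$. Then
\[
\PP(f_0(P_n)=k)\sim\frac{n^{-rI(x)}}{\sqrt{2\pi k\,\omega'(\alpha_x)}}\prod_{i=1}^r\frac{\Delta_i^{\alpha_x-1}}{\Gamma(\alpha_x)} .
\]
\item[(iii)] For $m=o(n)$, Theorem \ref{thm:local} remains true with $\varphi_P$ replaced by $0$ if and only if $m=o(\sqrt n\log n)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use $z\sim m/(2r\log n)$ and $r\alpha\log n\to m$.

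For $m\ge1$, the saddle point $\alpha$ minimizes $\zeta\mapsto\Lambda_n(\zeta)-m\log\frac{\zeta(\zeta+1)}2$ on $(0,\eps_1n]$. In (ii) we have $\omega(\alpha_x)=x$, so $\alpha-\alpha_x=O(1/\log n)$. The second derivative of the minimized function is $O(\log n)$ near $\alpha$, so we may evaluate it at $\alpha_x$ instead. It remains to note that $I(x)=x\log\frac{\alpha_x(\alpha_x+1)}2-\alpha_x+1$.

For (iii), let $\alpha^\circ$ be the saddle point obtained without $\varphi_P$. By \eqref{eq:Lambda}, $\alpha\sim\alpha^\circ\asymp m/\log(n/m)$, and hence $\omega'(\alpha)\sim\omega'(\alpha^\circ)$. The difference of the two minima lies between $\alpha\varphi_P(\alpha/n)$ and $\alpha^\circ\varphi_P(\alpha^\circ/n)$. By \eqref{eq:kappa} it has exact order $m^2/(n\log^2(n/m))$, which tends to $0$ if and only if $m=o(\sqrt n\log n)$.
\end{proof}

\subsection{Probability asymptotics for the chain}

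Recall that $\nu=\alpha+\frac12$ and $N=n+\frac12$, and put
\[
\tau:=\arsinh\frac{2N}\nu,\qquad
\sigma^2:=\frac{\omega(\alpha)}2\Big(\tau-\tanh\tau+\frac{\tau+\tanh\tau}{4\nu^2}\Big),\qquad
\st(j):=\frac{\sqrt{2\pi j}\,(j/e)^j}{j!}.
\]

\begin{theorem}[Probability asymptotics for all $k$]\label{thm:chain}
For $2\le k\le n-1$ let $\nu>\frac12$ be the unique solution of
\[
\Big(1-\frac1{4\nu^2}\Big)\frac\tau{\sinh\tau}=\frac{k-1}{n-1},
\]
and put $z=\frac12(\nu^2-\frac14)$. With $\mathcal G_n$ as in Proposition \ref{prop:chain}, uniformly in $k$ as $n\to\infty$,
\[
p_k^{(n)}=\st(k-1)\st(n-k)\,\frac{\mathcal G_n(z)}{z^k\,\sigma\sqrt{2\pi}}\,(1+o(1)).
\]
\end{theorem}

\begin{proof}
The left-hand side of the equation for $\nu$ increases strictly from $0$ to $1$. It equals $\mu/N$, where $\mu:=\omega(\alpha)\tau$. Let $S$ be a random variable with $\PP(S=j)=p_j^{(n)}z^j/G_n(z)$. By Proposition \ref{prop:chain} it suffices to show that
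\begin{equation}\label{eq:goal}
\PP(S=k)\sim\frac{\st(k-1)\st(n-k)}{\sigma\sqrt{2\pi}} .
\end{equation}
With $\mathcal D:=z\frac{\mathrm d}{\mathrm dz}=\omega\frac{\mathrm d}{\mathrm d\nu}$ and the digamma function $\psi$, we compute $\mathcal D\mu=\sigma^2$ and
\[
\mathcal D\log\mathcal G_n=\mu+\rho,\qquad
\rho:=\omega(\alpha)\big[\psi(\nu)+\log\nu-\psi(\alpha)-\psi(\alpha+2)\big]-\frac z{2(4N^2+\nu^2)} .
\]
The function $\rho$ is bounded. It tends to $1$ as $z\to0$, and to $-\frac12$ as $\nu/N\to\infty$. By Proposition \ref{prop:chain},
\begin{equation}\label{eq:mgf}
\log\EE e^{sS}=\int_0^s(\mu+\rho)(ze^t)\dint t+o(1)\qquad\text{uniformly in }s\in\RR .
\end{equation}
By passing to subsequences, we are left with three cases.

\emph{Both $k$ and $n-k$ tend to infinity.} We have $\mu=k+O(1)$. If $\tau\ge1$ then $\sigma^2\asymp\mu$, and if $\tau\le1$ then $\sigma^2\asymp N\tau^2\asymp N-\mu$. So $\sigma\to\infty$. Each of $\omega$, $\nu$ and $\tau\pm\tanh\tau$ has a bounded logarithmic derivative with respect to $\log z$, whence $|\mathcal D\sigma^2|\le C\sigma^2$. Now \eqref{eq:mgf} gives $\log\EE e^{s(S-k)/\sigma}\to s^2/2$ for all $s\in\RR$. Therefore $\EE S=k+o(\sigma)$ and $\var S\sim\sigma^2$. Since $G_n$ has only real zeros \cite{GT}, $S$ is a sum of independent Bernoulli variables. For such a sum with variance $\varsigma^2$, the local limit theorem (see \cite{Pi}) states that
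\[
\sup_j\Big|\varsigma\,\PP(S=j)-(2\pi)^{-1/2}e^{-(j-\EE S)^2/(2\varsigma^2)}\Big|\le C/\varsigma .
\]
This proves \eqref{eq:goal}.

\emph{The value $k$ is constant.} Then $\mu\to k-1$, which forces $z\to0$. Hence $\mu(ze^t)\sim2ze^t\log n\to(k-1)e^t$ locally uniformly in $t$, and $\sigma^2\to k-1$. By \eqref{eq:mgf}, $S-1$ converges in distribution to a Poisson variable with mean $k-1$. This is \eqref{eq:goal}.

\emph{The value $j:=n-k$ is constant.} Then $N-\mu\to j$, which forces $\tau\to0$. Both $N-\mu$ and $\sigma^2$ are asymptotic to $N\tau^2/6\sim N^3/(3z)$. Hence $(\mu+\rho)(ze^t)=n-je^{-t}+o(1)$ locally uniformly in $t$. By \eqref{eq:mgf}, $n-S$ converges in distribution to a Poisson variable with mean $j$, and \eqref{eq:goal} follows again.
\end{proof}

\begin{remark}\label{rem:BT}
In \cite[Corollary 3.13]{BT}, the equivalents $p_{j+1}^{(n)}\sim\frac{2^{j+1}(\log n)^j}{j!\,n}$ and $p_{n-j}^{(n)}\sim\frac{(n^3/3)^j}{j!}p_n^{(n)}$ are stated for $j=o(\log n)$ and $j=o(n)$, respectively. These ranges are too wide. Take $\alpha=j/\log n$ in the bound $p_{j+1}^{(n)}\le G_n(z)z^{-j-1}$. It shows that the quotient of the two sides of the first relation is $O(\sqrt j\,(1+j/\log n)^{-j})$, which tends to $0$ for $j\sim(\log n)^{2/3}$. For the second, $p_{n-1}^{(n)}/p_n^{(n)}=(n^3-n)/3$ and Maclaurin's inequality bound the quotient by $e^{-j(j-1)/(2n)}$.
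\end{remark}

\subsection{A linear number of vertices}

Let $K$ be any convex body of unit area. Let $\mathcal K$ be the space of its non-empty compact convex subsets, which is compact in the Hausdorff metric. In this subsection $C$ denotes a convex set. Let $S_C$ be the length measure of $\partial C$, viewed as a measure on the circle of tangent directions, and let $\rho_C$ be the density of its absolutely continuous part.

We use the following standard facts \cite{Sch}. The map $C\mapsto S_C$ is weakly continuous and Minkowski additive. Every finite measure with barycentre $0$ is of the form $S_C$, where $C$ is unique up to translation and depends continuously on the measure. The affine perimeter satisfies $\Omega(C)=\int\rho_C^{2/3}\dint\theta$ and Lutwak's formula (\cite{Lu}, see \cite[Section 10.5]{Sch})
\begin{equation}\label{eq:lutwak}
\Omega(C)^3=\inf_g\Big(\int g\dint S_C\Big)^2\int g^{-2}\dint\theta ,
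\end{equation}
where $g$ ranges over the positive continuous functions on the circle. In particular, $\Omega$ is upper semicontinuous and $\Omega^{3/2}$ is concave under Minkowski combinations. For $x\in(0,1]$ put $W_x(C):=\Omega(C)^{3x}|C|^{1-x}$.

\begin{theorem}[Exponential order and limit shape]\label{thm:linear}
If $k/n\to x\in(0,1]$, then
\[
\PP(f_0(K_n)=k)=\binom nk\Big(\frac{e^2}{4k^2}\Big)^k\Big(\max_{C\in\mathcal K}W_x(C)\Big)^ne^{o(n)} .
\]
If $x<1$, the maximizer $C_x$ is unique. Conditionally on $f_0(K_n)=k$, the polygon $K_n$ then converges to $C_x$ in probability.
\end{theorem}

The functional is that of \cite{MM}, and $k=n$ is B\'ar\'any's theorem \eqref{eq:barany}. Our proof works with edge vectors, in the spirit of the large deviation principle of Vershik and Zeitouni \cite{VZ} for lattice polygons.

\begin{proof}
For $\mathbf x\in\mathcal C_k(K)$ let $w_j$ be the edge vector that leaves $x_j$ counterclockwise. Then $w_k=-\sum_{j<k}w_j$, and the polygon is recovered from $x_1$ by sorting the $w_j$ by direction. The map $\mathbf x\mapsto(x_1,w_1,\dots,w_{k-1})$ is piecewise linear with determinant $\pm1$. Up to null sets, it is a bijection onto the set of all tuples whose polygon lies in $K$. We extend functions $g$ on the circle to $\RR^2$ by $1$-homogeneity. Then $\int g\dint S_{\conv\mathbf x}=\sum_jg(w_j)$, and $\int_{\RR^2}e^{-g}=\int g^{-2}\dint\theta$ for positive $g$.

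\medskip\noindent
\emph{Upper bound.} Let $C\in\mathcal K$ and $\eps>0$. By \eqref{eq:lutwak} there are $g$ and $L>\int g\dint S_C$ with $L^2\int g^{-2}\dint\theta\le\Omega(C)^3+\eps$. All $C'$ in some neighbourhood $U$ of $C$ satisfy $\int g\dint S_{C'}\le L$ and $|C'|\le|C|+\eps$. The tuples with hull in $U$ thus have $x_1\in K$ and $\sum_{j<k}g(w_j)\le L$. Their measure is at most
\[
\frac{\big(L^2\int g^{-2}\dint\theta\big)^{k-1}}{(2k-2)!}\le\Big(\frac{e^2(\Omega(C)^3+\eps)}{4k^2}\Big)^ke^{o(k)} .
\]
Cover a closed set $\mathcal F\subseteq\mathcal K$ by finitely many such neighbourhoods, argue as in \eqref{eq:basic}, and let $\eps\to0$. Since $\Omega$ is bounded on $\mathcal K$, we obtain
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\Big[\binom nk^{-1}\Big(\frac{4k^2}{e^2}\Big)^k\PP\big(f_0(K_n)=k,\ K_n\in\mathcal F\big)\Big]^{1/n}\le\max_{\mathcal F}W_x .
\end{equation}

\medskip\noindent
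\emph{Lower bound.} Suppose first that $C$ lies in the interior of $K$ and that $S_C=\rho\dint\theta$ with $\rho$ positive and continuous. Write $\Omega:=\Omega(C)$ and $g:=\rho^{-1/3}$, so that $\int g^{-2}\dint\theta=\Omega$. Let $Y_1,Y_2,\dots$ be independent with density $e^{-g}/\Omega$. Every continuous $1$-homogeneous function $\chi$ satisfies $\EE\chi(Y_1)=\frac2\Omega\int\chi\dint S_C$. In particular, $\EE g(Y_1)=2$ and $\EE Y_1=0$.

Put $w_j:=\Omega Y_j/(2k)$ for $j<k$. By the law of large numbers, almost surely $w_k\to0$ and the length measure of the polygon converges weakly to $S_C$. So with probability tending to $1$, a translate of the polygon lies within distance $\eps$ of $C$ and $\sum_{j<k}g(Y_j)\ge(2-\eps)k$. On this event the joint density of $w_1,\dots,w_{k-1}$ is at most $(4k^2/\Omega^3)^{k-1}e^{-(2-\eps)k}$. The event therefore has Lebesgue measure at least $\frac12(\Omega^3/(4k^2))^{k-1}e^{(2-\eps)k}$. For each of its points, a disc of radius $\eps$ of choices of $x_1$ keeps the polygon within distance $2\eps$ of $C$, and hence inside $K$ if $\eps$ is small. By \eqref{eq:basic}, letting $\eps\to0$ gives the lower bound with $W_x(C)$ in place of the maximum.

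Now let $C$ be a maximizer, and convolve $S_C$ with a positive continuous approximate identity on the circle. The barycentre stays at $0$, and by Jensen's inequality $\Omega$ does not decrease. Suitable translates of the resulting bodies converge to $C$. After a slight shrinking they lie in the interior of $K$. This proves the lower bound.

\medskip\noindent
\emph{Limit shape.} Let $x<1$. Since $\Omega^{3/2}$ is concave, the equality case of the Brunn--Minkowski inequality shows that any two maximizers are homothetic. As $W_x$ is homogeneous of degree $2$, they are translates $C$ and $C+v$. If $v\ne0$, then $C+[0,v]\subseteq K$ has the same affine perimeter and a larger area, which is impossible. So the maximizer $C_x$ is unique. By upper semicontinuity, $\max_{\mathcal F}W_x<W_x(C_x)$ for every closed $\mathcal F$ not containing $C_x$. Comparing \eqref{eq:upper} with the lower bound completes the proof.
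\end{proof}

\end{document}
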